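# Varieties and quasivarieties of De Morgan bisemilattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Paoli, Szmuc, Borzi and Zirattu state that there are exactly 23 varieties of De Morgan bisemilattices. We prove that there are exactly 25, and axiomatise all of them by identities in at most two variables. We then pass to quasivarieties. Fifteen of the varieties have finitely many subquasivarieties, and nine are Q-universal. The remaining one, the regularisation of De Morgan lattices, has continuum many subquasivarieties but is not Q-universal.

## 1. Introduction

A *De Morgan bisemilattice* is an algebra $(A,\wedge,\vee,\neg)$ in which $\wedge$ and $\vee$ are semilattice operations distributing over each other, $\neg\neg x=x$, and $\neg(x\wedge y)=\neg x\vee\neg y$. These algebras form a variety $\mathcal D$. We write $\mathsf V$ and $\mathsf Q$ for generated varieties and quasivarieties, and $L_q(\mathcal V)$ for the lattice of subquasivarieties of $\mathcal V$.

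Let $\mathbf W$ be the lattice $\{0,1\}$ with an added element $\infty$ that is absorbing for both operations. Define $\mathbf U\in\mathcal D$ on $W^2$ by
$$(a,b)\wedge(c,d)=(a\wedge c,\,b\vee d),\quad (a,b)\vee(c,d)=(a\vee c,\,b\wedge d),\quad \neg(a,b)=(b,a).$$
Writing $ab$ for $(a,b)$, let $\mathcal G$ consist of the following eight subalgebras of $\mathbf U$:

- $\mathbf B=\{01,10\}$, $\ \mathbf K=\mathbf B\cup\{11\}$, $\ \mathbf M=\mathbf K\cup\{00\}$;
- $\mathbf S_2=\{11,\infty\infty\}$, $\ \mathbf S_3=\{1\infty,\infty1,\infty\infty\}$, $\ \mathbf S_4=\mathbf S_2\cup\mathbf S_3$;
- $\mathbf U_5=\mathbf S_3\cup\{0\infty,\infty0\}$, $\ \mathbf U_6=\mathbf U_5\cup\{11\}$.

The algebras $\mathbf B,\mathbf K,\mathbf M$ and $\mathbf S_4$ generate the varieties of Boolean algebras, Kleene lattices, De Morgan lattices and involutive semilattices, respectively. In [1], $\mathbf S_k$ is called $\mathbf{IS}_k$ and $\mathbf U_5$ is called $\mathbf A_5$.

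### Previous results

There are five varieties of involutive semilattices (Dolinka [7]). The regularisation $\mathsf V(\mathbf M,\mathbf S_2)$ of De Morgan lattices has eight subvarieties, by a theorem of Dudek and Graczyńska [8]. Paoli, Szmuc, Borzi and Zirattu [1, Theorem 5.3] exhibit 23 subvarieties of $\mathcal D$ and assert that there are no others. They axiomatise some of them.

For quasivarieties, Pynko [15] proved that $L_q(\mathsf V(\mathbf M))$ has eight elements. The work of Bergman and Romanowska [4] on regularised varieties applies to $\mathsf V(\mathbf B,\mathbf S_2)$; see also Paoli and Pra Baldi [12]. We claim no novelty for finiteness in these two cases. We know of no earlier determination of the size of $L_q(\mathcal D)$.

### New results

Call a subset of $\mathcal G$ *closed* if it is closed under the rules
$$\mathbf M\Rightarrow\mathbf K\Rightarrow\mathbf B,\qquad \mathbf U_6\Rightarrow\mathbf S_4,\mathbf U_5,\qquad \mathbf S_4\Rightarrow\mathbf S_2,\mathbf S_3,\qquad \mathbf U_5\Rightarrow\mathbf S_3,$$
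$$\mathbf B\ \&\ \mathbf S_3\Rightarrow\mathbf U_5,\qquad \mathbf K\ \&\ \mathbf S_4\Rightarrow\mathbf U_6.$$

**Theorem A.** *The map $\mathcal V\mapsto\mathcal V\cap\mathcal G$ is an isomorphism from the lattice of subvarieties of $\mathcal D$ onto the lattice of closed sets. There are exactly 25 subvarieties: the 23 of [1], together with $\mathsf V(\mathbf U_6)$ and $\mathsf V(\mathbf B,\mathbf U_6)$. Each is defined within $\mathcal D$ by those of the identities (e1)–(e8) of Section 3 that it satisfies.*

A quasivariety $\mathcal V$ of finite type is *Q-universal* (Sapir [17]) if, for every quasivariety $\mathcal R$ of finite type, $L_q(\mathcal R)$ is a homomorphic image of a sublattice of $L_q(\mathcal V)$. In that case $L_q(\mathcal V)$ has cardinality $2^{\aleph_0}$ and satisfies no nontrivial lattice identity.

**Theorem B.** *Each subvariety $\mathcal V$ of $\mathcal D$ falls under exactly one of the following cases.*

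1. *$\mathcal V$ is contained in $\mathsf V(\mathbf M)$, $\mathsf V(\mathbf K,\mathbf S_2)$, $\mathsf V(\mathbf B,\mathbf S_3)$ or $\mathsf V(\mathbf U_6)$. Then $L_q(\mathcal V)$ is finite. There are fifteen such varieties.*
2. *$\mathcal V=\mathsf V(\mathbf M,\mathbf S_2)$. Then $L_q(\mathcal V)$ has cardinality $2^{\aleph_0}$ and satisfies a nontrivial lattice identity.*
3. *$\mathcal V$ contains $\mathsf V(\mathbf K,\mathbf S_3)$ or $\mathsf V(\mathbf B,\mathbf S_2,\mathbf S_3)$. Then $\mathcal V$ is Q-universal. There are nine such varieties, including $\mathcal D$.*

*Moreover, every subquasivariety of $\mathcal V$ is a variety if and only if $\mathcal V\subseteq\mathsf V(\mathbf U_6)$ or $\mathcal V=\mathsf V(\mathbf B)$.*

## 2. Preliminaries

**Fibres.** We use the representation of Płonka [13] and Randriamahazaka [16]. Every $A\in\mathcal D$ is a disjoint union of distributive lattices $A_i$, its *fibres*. They are indexed by a join-semilattice $I$ with an involutive automorphism $\neg$. For $i\le j$ there are compatible lattice homomorphisms $\pi_{ij}\colon A_i\to A_j$, the *transition maps*. Meets and joins of $a\in A_i$ and $b\in A_j$ are computed after moving both elements to $A_{i\vee j}$. Negation is an involution that restricts to dual isomorphisms $A_i\to A_{\neg i}$ commuting with the transition maps. Conversely, every such system defines a member of $\mathcal D$.

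An index $i$ and its fibre are *fixed* if $\neg i=i$. Fixed fibres are subalgebras and are De Morgan lattices. Put
$$x\cdot y=x\wedge(x\vee y),\qquad \underline x=x\wedge\neg x,\qquad \overline x=x\vee\neg x.$$
For $a\in A_i$ and $b\in A_j$ we have $a\cdot b=\pi_{i,i\vee j}(a)$. Hence a homomorphism maps fibres into fibres, induces a homomorphism of index semilattices, and commutes with the transition maps.

**Generation.** We have $\mathcal D=\mathsf{ISP}(\mathbf U)$, a result of Paoli, Szmuc and Zirattu (see [1, Section 5]). Indeed, by Kalman [11] the $\{\wedge,\vee\}$-homomorphisms $h\colon A\to\mathbf W$ separate points, and each gives a homomorphism $a\mapsto(h(a),h(\neg a))$ into $\mathbf U$. So every subdirectly irreducible member of $\mathcal D$ embeds in $\mathbf U$. Also $\mathcal D$ is locally finite, so every subquasivariety is generated by its finite members.

We use two standard facts about quasivarieties of finite type. A finite member of $\mathsf Q(\mathcal K)$ lies in $\mathsf{ISP}(\mathcal K)$. A member of a finite join $\mathcal Q_0\vee\dots\vee\mathcal Q_n$ embeds in a product $D_0\times\dots\times D_n$ with $D_i\in\mathcal Q_i$.

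**Duality** (see [5, 6]). For a finite bounded poset $P$ with $0\ne1$, let $\operatorname{Up}(P)$ be the lattice of its nonempty proper up-sets. Every finite distributive lattice has this form. The lattice homomorphisms $\operatorname{Up}(P)\to\operatorname{Up}(P')$, which need not preserve bounds, are exactly the maps $u\mapsto\varphi^{-1}(u)$ where $\varphi\colon P'\to P$ preserves order, $0$ and $1$. The map $\varphi$ is unique. Points other than $0$ and $1$ are called *inner*.

A *De Morgan poset* is such a poset with an order-reversing involution $g$, and its morphisms must also commute with $g$. These posets correspond to finite De Morgan lattices, with $\neg u=P\setminus g(u)$. The lattice is Kleene exactly when every point $x$ is comparable with $gx$.

**Lemma 2.1.** *Let $A\in\mathcal D$ be finite, with greatest index $t$. Suppose that all indices are fixed, or that only $t$ is fixed. Then $\mathsf Q(A)$ is generated by the subalgebras $A_i\cup A_{\neg i}\cup A_t$, for $i\in I$.*

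*Proof.* The set $\{i,\neg i,t\}$ is closed under joins and negation. It has a least element $\rho(j)$ above any given $j\in I$. This is clear if $i$ is fixed. Otherwise it suffices to note that $j\le i$ and $j\le\neg i$ would give $t=j\vee\neg j\le i$.

The map $\rho$ preserves joins and negation. So sending $a\in A_j$ to $\pi_{j,\rho(j)}(a)$ is a retraction of $A$ onto $A_i\cup A_{\neg i}\cup A_t$. It is injective on $A_i$, and it separates $A_i$ from $A_j$ whenever $j\not\le i$. Together these retractions separate the points of $A$. ∎

## 3. The 25 varieties

The meanings in the following table are read off from the fibre representation, using that $\underline a$ and $\overline a$ always lie in a fixed fibre.

| | Identity | Meaning | Members of $\mathcal G$ where it fails |
|---|---|---|---|
| (e1) | $\underline x=\overline x$ | fixed fibres are trivial | $\mathbf B,\mathbf K,\mathbf M$ |
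| (e2) | $\underline x\wedge\underline y=\underline x\vee\underline y$ | fixed fibres are Boolean | $\mathbf K,\mathbf M$ |
| (e3) | $\underline x\wedge\overline y=\underline x\cdot\overline y$ | fixed fibres are Kleene | $\mathbf M$ |
| (e4) | $\underline x\cdot y=\underline x$ | only one index is fixed | $\mathbf S_2,\mathbf S_4,\mathbf U_6$ |
| (e5) | $x\cdot\neg x=x$ | all indices are fixed | $\mathbf S_3,\mathbf S_4,\mathbf U_5,\mathbf U_6$ |
| (e6) | $\underline x\cdot y=\underline x\cdot\neg y$ | fixed indices form an up-set | $\mathbf S_4,\mathbf U_6$ |
| (e7) | $x\wedge y=x\vee y$ | all fibres are trivial | $\mathbf B,\mathbf K,\mathbf M,\mathbf U_5,\mathbf U_6$ |
| (e8) | $\underline x\wedge y=\underline x\cdot y$ | $\pi_{ij}(\underline a)$ is least in $A_j$ whenever $i$ is fixed, $i\le j$, $a\in A_i$ | $\mathbf K,\mathbf M,\mathbf U_6$ |

For example, in $\mathbf U_6$ take $x=11$ and $y=0\infty$. The two sides of (e8) are then $0\infty$ and $1\infty$.

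*Proof of Theorem A.*

**Step 1: $\mathcal V\cap\mathcal G$ is closed.** The rules with one premise are inclusions of subalgebras. Define $\mu\colon\mathbf M\times\mathbf S_4\to\mathbf U$ by $\mu(x,s)=x\cdot s$. This map replaces a coordinate of $x$ by $\infty$ wherever $s$ has $\infty$, so it is a homomorphism. The other two rules follow from $\mu(\mathbf B\times\mathbf S_3)=\mathbf U_5$ and $\mu(\mathbf K\times\mathbf S_4)\supseteq\mathbf U_6$.

**Step 2: $\mathcal V$ is generated by $\mathcal V\cap\mathcal G$.** It suffices to show that each subalgebra $C$ of $\mathbf U$ generates the same variety as a subset of $\mathcal G$. Note that $\mathbf U$ is the disjoint union of $\mathbf M$ and $\mathbf U_5$. If $C$ lies in one of these, then $C$ is trivial or isomorphic to $\mathbf B,\mathbf K,\mathbf M,\mathbf S_3$ or $\mathbf U_5$.

Suppose that $C$ meets both, and put $C_0=C\cap\mathbf M$. The map $(a,b)\mapsto(b',a')$, where $'$ swaps $0,1$ and fixes $\infty$, is an automorphism of $\mathbf U$ that interchanges $00$ and $11$. So we may assume that $C_0$ is $\{11\}$, $\mathbf B$, $\mathbf K$ or $\mathbf M$.

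If $C_0=\{11\}$, then $C$ is $\mathbf S_2$, $\mathbf S_4$ or $\mathbf U_6$, because $11\cdot0\infty=1\infty$. If $C_0\supseteq\mathbf B$, then $C$ is either
$$C_0\cup\{\infty\infty\}=\mu(C_0\times\mathbf S_2)\qquad\text{or}\qquad C_0\cup\mathbf U_5=\mu(C_0\times\mathbf S_4).$$
Its index semilattice, which is a quotient of $C$, is $\mathbf S_2$ or $\mathbf S_4$ respectively. Thus $\mathsf V(C)$ is $\mathsf V(C_0,\mathbf S_2)$ or $\mathsf V(C_0,\mathbf S_4)$.

**Step 3: every closed set occurs, with the stated basis.** Let $\Gamma$ be closed and $G\in\mathcal G\setminus\Gamma$. We find an identity in the table that holds throughout $\Gamma$ and fails in $G$.

- For $G=\mathbf B,\mathbf K,\mathbf M,\mathbf S_2,\mathbf S_3,\mathbf S_4$, use (e1), …, (e6) respectively.
- For $G=\mathbf U_5$, the set $\Gamma$ omits $\mathbf S_3$ or $\mathbf B$. Use (e5) or (e7) respectively.
- For $G=\mathbf U_6$, the set $\Gamma$ omits $\mathbf S_4$ or $\mathbf K$. Use (e6) or (e8) respectively.

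So the identities of the table that hold in $\Gamma$ define a variety $\mathcal V$ with $\mathcal V\cap\mathcal G=\Gamma$.

**Step 4: counting.** Sort the closed sets by their intersection with $\{\mathbf S_2,\mathbf S_3,\mathbf S_4\}$. Each is the closure of a left entry below together with one choice from the corresponding right entry, and different choices give different closed sets.

| Semilattice generators | Further generators | Number |
|---|---|---|
| none | none; $\mathbf B$; $\mathbf K$; $\mathbf M$ | 4 |
| $\mathbf S_2$ | none; $\mathbf B$; $\mathbf K$; $\mathbf M$ | 4 |
| $\mathbf S_3$ | none; $\mathbf U_5$; $\mathbf B$; $\mathbf K$; $\mathbf M$ | 5 |
| $\mathbf S_2,\mathbf S_3$ | none; $\mathbf U_5$; $\mathbf B$; $\mathbf K$; $\mathbf M$ | 5 |
| $\mathbf S_4$ | none; $\mathbf U_5$; $\mathbf U_6$; $\mathbf B$; $\{\mathbf B,\mathbf U_6\}$; $\mathbf K$; $\mathbf M$ | 7 |

The total is 25. The 23 entries that do not mention $\mathbf U_6$ are the varieties of [1]. ∎

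In particular, $\mathsf V(\mathbf U_6)$ is defined by (e1) alone, and $\mathsf V(\mathbf B,\mathbf U_6)$ by (e2) alone.

**Remark.** The discrepancy with [1] comes from its Theorem 5.2. That theorem asserts that a subdirectly irreducible algebra with index semilattice $\mathbf S_4$ generates the same variety as its bottom fibre together with $\mathbf S_4$. The algebra $\mathbf U_6$ is a counterexample. It has a trivial bottom fibre but fails (e7). It is subdirectly irreducible because, up to isomorphism, it is the only subalgebra of $\mathbf U$ that satisfies (e1) and fails (e8).

## 4. The varieties $\mathsf V(\mathbf U_6)$ and $\mathsf V(\mathbf B,\mathbf S_3)$

**Proposition 4.1.** *Every subquasivariety of $\mathcal V\subseteq\mathcal D$ is a variety if and only if $\mathcal V\subseteq\mathsf V(\mathbf U_6)$ or $\mathcal V=\mathsf V(\mathbf B)$.*

*Proof.* Let $A\in\mathsf V(\mathbf U_6)$, so that all fixed fibres of $A$ are singletons. By Step 2 above, each subdirectly irreducible $G\in\mathsf V(A)$ is isomorphic to $\mathbf S_2,\mathbf S_3,\mathbf S_4,\mathbf U_5$ or $\mathbf U_6$. In these five cases $A$ fails (e4), (e5), (e6), (e7) or (e8) respectively. We show that $G$ embeds in $A$.

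- If (e4) fails, there are fixed indices $i<j$, and $A_i\cup A_j\cong\mathbf S_2$.
- If (e5) fails, any element of a non-fixed fibre generates a copy of $\mathbf S_3$.
- If (e6) fails, there are $i<j$ with $A_i=\{c\}$ fixed and $j$ not fixed. Then $c$ and $\pi_{ij}(c)$ generate a copy of $\mathbf S_4$.
- If (e7) fails, some fibre, necessarily non-fixed, contains elements $a<b$. They generate a copy of $\mathbf U_5$.
- If (e8) fails, there are a fixed fibre $A_i=\{c\}$, a non-fixed $j>i$, and $b<\pi_{ij}(c)$ in $A_j$. Then $b$ and $c$ generate a copy of $\mathbf U_6$.

Thus $\mathsf V(A)=\mathsf Q(A)$, and every subquasivariety of $\mathsf V(\mathbf U_6)$ is closed under homomorphic images. The case $\mathsf V(\mathbf B)$ is clear, since $\mathbf B$ embeds in every nontrivial Boolean algebra.

By Theorem A, every other subvariety contains $\mathbf B$ and some $G\in\{\mathbf K,\mathbf S_2,\mathbf S_3\}$. The quasi-identity $x=\neg x\Rightarrow y=z$ holds in $\mathbf B\times G$ and fails in its quotient $G$. ∎

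**Proposition 4.2.** *$L_q(\mathsf V(\mathbf B,\mathbf S_3))$ is finite.*

*Proof.* We show that, for finite $A$ in this variety, $\mathsf Q(A)$ is generated by algebras with at most $3\cdot2^6$ elements. This is clear for Boolean algebras. By (e2), (e4) and Lemma 2.1, we may otherwise assume that $A$ has three fibres: $L=\operatorname{Up}(P)$, its negation $\neg L$, and a Boolean algebra $2^J$, where $J$ may be empty. The transition map $L\to2^J$ is $u\mapsto f^{-1}(u)$ for some $f\colon J\to P$. Put $R=f(J)$.

Let $q\in P$ be inner. Choose $a>q$ in $R$ if possible, and otherwise put $a=1$. Choose $b<q$ in $R$ if possible, and otherwise put $b=0$. If $R\ne\emptyset$, then $R$ meets $[b,a]$, and we choose $c\in R\cap[b,a]$. If $R=\emptyset$, put $c=q$.

Let $\varphi\colon P\to P$ fix $0,q,1$ and send every other point to $a$, $b$ or $c$, according as it is above, below or incomparable with $q$. Then $\varphi$ preserves order, has at most six values, and maps $R$ into $R$. If $P$ has no inner point, use $\varphi=\mathrm{id}$ instead.

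Since $\varphi(R)\subseteq R$, there is $\psi\colon J\to J$ with at most six values such that $f\psi=\varphi f$. The maps $\varphi^{-1}$ on $L$ and $\psi^{-1}$ on $2^J$ extend to an endomorphism of $A$. It maps each fibre into itself, and its image has at most $3\cdot2^6$ elements.

As $q$ varies, these endomorphisms separate different fibres, the elements of $L$, and the elements of $\neg L$. So their images, together with the retract $2^J$, generate $\mathsf Q(A)$. ∎

## 5. The varieties $\mathsf V(\mathbf M,\mathbf S_2)$ and $\mathsf V(\mathbf K,\mathbf S_2)$

By (e5) and Lemma 2.1, every subquasivariety of $\mathsf V(\mathbf M,\mathbf S_2)$ is generated by finite De Morgan lattices and finite algebras with two fibres. An algebra of the second kind has the form $A(f)$, for a morphism $f\colon Y\to X$ of De Morgan posets. Its lower fibre is $\operatorname{Up}(X)$, its upper fibre is $\operatorname{Up}(Y)$, and its transition map is $\pi=f^{-1}$.

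An *endomorphism of $f$* is a pair of morphisms $\varphi\colon X\to X$ and $\psi\colon Y\to Y$ with $\varphi f=f\psi$. Taking preimages gives an endomorphism of $A(f)$. Its image is isomorphic to $A(f')$, where $f'\colon\psi(Y)\to\varphi(X)$ is the restriction of $f$.

### 5.1 A membership criterion

Call $q\in X$ *free* if $q\notin f(Y)$. Free points are inner. A quasivariety $\mathcal Q$ *detects* an inner point $q$ if some homomorphism from $A(f)$ into a member of $\mathcal Q$ separates ${\uparrow}q$ from ${\uparrow}q\setminus\{q\}$.

Such a homomorphism separates all $u,v\in\operatorname{Up}(X)$ with $q\in u\setminus v$. To see this, apply the polynomial $w\mapsto(w\cap{\uparrow}q)\cup({\uparrow}q\setminus\{q\})$. Consequently, if $\mathcal Q$ detects $q$, then it detects $gq$ (apply negation). It also detects $\varphi(q)$ whenever $(\varphi,\psi)$ is an endomorphism of $f$ and $\varphi(q)$ is inner (compose with the induced endomorphism).

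Fix any $u_0\in\operatorname{Up}(X)$.

**Lemma 5.1.** *$A(f)\in\mathcal Q$ if and only if:*

- (a) *$\operatorname{Up}(Y)\in\mathcal Q$;*
- (b) *some homomorphism from $A(f)$ into a member of $\mathcal Q$ separates $u_0$ from $\pi(u_0)$; and*
- (c) *$\mathcal Q$ detects every free point.*

*Proof.* Necessity is clear. Conversely, since $\pi(u_0)=u_0\cdot\pi(u_0)$, a homomorphism as in (b) sends the two fibres into different fibres. The retraction onto $\operatorname{Up}(Y)$ separates the elements of the upper fibre, and also those elements of the lower fibre that differ on $f(Y)$. The remaining pairs are separated by (c). ∎

Let $X_g$ be the set of fixed points of $g$ in $X$. It is an antichain of inner points. A map is *equivariant* if it commutes with $g$.

**Lemma 5.2.** *Let $C\subseteq X$ be a convex, $g$-invariant set of inner points containing $X_g$. Let $\alpha\colon C\to X$ and $\beta\colon f^{-1}(C)\to Y$ be order-preserving and equivariant, with $\alpha f=f\beta$. Then $(\alpha,\beta)$ extends to an endomorphism of $f$ that sends all other points into $\{0,1\}$.*

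*Proof.* We construct an up-set $N$ such that $X$ is the disjoint union of $C$, $N$ and $gN$. Start with $N=({\uparrow}C\setminus C)\cup\{1\}$. By convexity this is an up-set disjoint from $C$ and from $gN$.

If some points lie outside $C\cup N\cup gN$, take a maximal such point $x$. No point above $x$ lies in $C\cup gN$, since that would force $x\in gN$. Hence $N\cup\{x\}$ is an up-set. It is disjoint from its image under $g$, because $gx\ne x$. Add $x$ to $N$ and repeat.

Finally, send $N$ and $f^{-1}(N)$ to $1$, and send $gN$ and $f^{-1}(gN)$ to $0$. ∎

Say that a free point $q$ has *type 1* if $q=gq$, *type 2* if $q$ and $gq$ are incomparable, and *type 3* if $q<gq$. For every free $q$, at least one of $q,gq$ has a type. Put
$$C_q=X_g\cup\{q,gq\}\ \text{ in types 1 and 2},\qquad C_q=X_g\cup[q,gq]\ \text{ in type 3}.$$
For $m\in X_g$ we have $x\le m$ if and only if $m\le gx$. So $C_q$ is an antichain in types 1 and 2. In type 3, the points of $C_q$ outside $[q,gq]$ are incomparable with all other points of $C_q$. In each case Lemma 5.2 applies to $C_q$.

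Call a free point *essential* if it has type 1 or 2, or is maximal among the points of type 3.

**Lemma 5.3.**

- (i) *Let $q,q'$ be free points of the same type, with $q'\le q$ in type 3. If $\mathcal Q$ detects $q$, then it detects $q'$.*
- (ii) *Let $\mathcal E$ be a nonempty set of endomorphisms $(\varphi,\psi)$ of $f$ such that the sets $\varphi(X)$ cover the essential points. Then $\mathsf Q(A(f))$ is generated by $\operatorname{Up}(Y)$ and the images of the induced endomorphisms of $A(f)$.*

*Proof.* (i) Apply Lemma 5.2 to $C_q$. Let $\alpha$ send $q$ to $q'$ and $gq$ to $gq'$, fixing all other points, and let $\beta$ be the inclusion. The description of $C_q$ shows that $\alpha$ preserves order. We have $\alpha f=f\beta$ because $q$ and $gq$ are free.

(ii) The listed algebras are subalgebras of $A(f)$. The quasivariety they generate satisfies (a) and (b), and detects all essential points. By (i) it satisfies (c). ∎

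### 5.2 A lattice identity

**Proposition 5.4.** *$L_q(\mathsf V(\mathbf M,\mathbf S_2))$ satisfies*
$$x\wedge\bigvee_{i=0}^{12}y_i=\bigvee_{j=0}^{12}\Bigl(x\wedge\bigvee_{i\ne j}y_i\Bigr).$$

This is Huhn's 12-distributive law [10]. It is nontrivial: it fails in the subspace lattice of $\mathbb R^{13}$ when the $y_i$ are the coordinate axes and $x$ is the diagonal. We have not tried to minimise the number 12.

*Proof.* Call $A(f)$ *reduced* if it has at most one free point of type 3. Given any $f$, apply Lemma 5.2 to the inclusion maps, once with $C=X_g$ and once with $C=C_q$ for each essential $q$. The free points of the resulting image are the free points of $f$ that lie in $C$. So each image is reduced, by the maximality of $q$ in type 3. By Lemma 5.3(ii), every subquasivariety is generated by finite De Morgan lattices and reduced algebras.

It therefore suffices to show the following. If such an algebra lies in $\mathcal Q_0\vee\dots\vee\mathcal Q_{12}$, then it lies in the join of at most twelve of the $\mathcal Q_i$.

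A De Morgan lattice in this join is a subdirect product of members of the quasivarieties $\mathcal Q_i\cap\mathsf V(\mathbf M)$. By Pynko's theorem at most eight of these are distinct, so eight indices suffice.

For a reduced $A(f)$, use Lemma 5.1. Eight indices suffice for (a). Any given pair of distinct elements is separated by a homomorphism into a member of a single $\mathcal Q_i$. So one index suffices for (b). By Lemma 5.3(i), three indices suffice for (c), one for each type. ∎

### 5.3 The Kleene case

**Proposition 5.5.** *$L_q(\mathsf V(\mathbf K,\mathbf S_2))$ is finite.*

*Proof.* Let $A(f)$ belong to this variety. Every point $x$ of $X$ or $Y$ is then *low* ($x<gx$), fixed, or *high* ($x>gx$). Low points form a down-set and high points form an up-set. Type 2 does not occur.

*Claim.* Let $C\subseteq X$ be $g$-invariant, with all its non-fixed points in $f(Y)$. Put $C'=f^{-1}(C)$. Then there are order-preserving equivariant maps $\alpha\colon C\to C$ and $\beta\colon C'\to C'$, each with at most three values, such that $\alpha f=f\beta$.

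If $C'$ contains a fixed point $y$, take the constant maps with values $f(y)$ and $y$. Suppose it does not. For a low $y\in C'$, let $\beta_y$ send low points to $y$ and high points to $gy$. If $f(y)$ is fixed for some low $y\in C'$, take $\beta=\beta_y$ and let $\alpha$ be constant with value $f(y)$.

In the remaining case, $f$ maps the low points of $C'$ onto the low points of $C$. Choose a low $y\in C'$ and a fixed $m\in C$, so far as such points exist, with $f(y)<m$ if this is possible. Take $\beta=\beta_y$, or the empty map if $C'=\emptyset$. Let $\alpha$ send low, fixed and high points to $f(y)$, $m$ and $gf(y)$ respectively. If $f(y)<m$ cannot be arranged, then no fixed point of $C$ is comparable with another point of $C$. So $\alpha$ preserves order in either event, and the claim follows.

Let $q$ be essential. Split $C_q$ into $\{q,gq\}$, the open interval $(q,gq)$, and the remaining fixed points. The claim applies to the last two parts; for the interval this uses the maximality of $q$. There are no comparabilities between these two parts, and hence none between their preimages. Also $\{q,gq\}$ has empty preimage.

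Combine the maps given by the claim, fix $q$ and $gq$, and extend by Lemma 5.2. We obtain an endomorphism of $f$ with
$$q\in\varphi(X),\qquad |\varphi(X)|\le10,\qquad |\psi(Y)|\le8.$$
If there is no essential point, apply the claim and Lemma 5.2 to $X_g$ to obtain an endomorphism with the same bounds.

By Lemma 5.3(ii), every subquasivariety $\mathcal Q$ is generated by $\mathcal Q\cap\mathsf V(\mathbf M)$ and its members with at most $2^8+2^6$ elements. By Pynko's theorem there are only finitely many possibilities. ∎

### 5.4 Continuum many subquasivarieties

Graphs have been coded in De Morgan structures before, by Adams and Priestley [3] and by Přenosil [14]. Here the lower fibre takes over the role of the constants $0$ and $1$.

**Proposition 5.6.** *$L_q(\mathsf V(\mathbf M,\mathbf S_2))$ has cardinality $2^{\aleph_0}$.*

*Proof.* Let $G$ be a finite simple graph without isolated vertices. Define a De Morgan poset $Y_G$ with inner points $v^-,v^+$ for each vertex $v$. The only strict relations between inner points are $v^-<w^+$ for adjacent $v,w$, and $g$ swaps signs. Let $X$ be the De Morgan poset $0<m<1$, and let $f_G\colon Y_G\to X$ send all inner points to $m$.

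Suppose $A(f_G)\in\mathsf Q(\{A(f_H):H\in\mathcal H\})$. Then some homomorphism $A(f_G)\to A(f_H)$, with $H\in\mathcal H$, separates $u_0$ from $\pi(u_0)$. It maps lower fibre to lower fibre and upper fibre to upper fibre. The only morphism $X\to X$ is the identity, so we obtain a morphism $\psi\colon Y_H\to Y_G$ that sends inner points to inner points.

Join two inner points $x,y$ of $Y_G$ when $x\le gy$. The resulting graph is a copy of $G$ on the points $v^-$, with a pendant vertex $v^+$ attached to each $v^-$. It maps homomorphically to $G$. The map $v\mapsto\psi(v^-)$ is a homomorphism from $H$ to this graph. Hence $H$ maps homomorphically to $G$.

By Erdős's theorem [9], there are connected non-bipartite graphs $G_1,G_2,\dots$ whose chromatic numbers and odd girths both increase strictly. There are no homomorphisms between distinct members of this sequence. So distinct sets of algebras $A(f_{G_n})$ generate distinct quasivarieties. The upper bound holds because there are only countably many quasi-identities. ∎

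## 6. Two Q-universal varieties

We use the following criterion.

**Theorem (Adams and Dziobiak [2]).** *A quasivariety of algebras of finite type is Q-universal if it contains finite algebras $D_T$, indexed by the finite subsets $T$ of a countably infinite set, such that:*

- (P1) *$D_\emptyset$ is trivial;*
- (P2) *$D_{S\cup T}\in\mathsf Q(D_S,D_T)$;*
- (P3) *if $T\ne\emptyset$ and $D_T\in\mathsf Q(D_S)$, then $T=S$;*
- (P4) *if $D_T$ embeds in $C_1\times C_2$, where $C_1,C_2$ are finite members of the quasivariety generated by the family, then $T=T_1\cup T_2$ for some $T_1,T_2$ with $D_{T_k}\in\mathsf Q(C_k)$.*

One family of posets will serve for both varieties.

### 6.1 The posets

Let $Z$ be the fence $z_0<z_1>z_2<\dots>z_{12}<z_{13}$. Let $F$ consist of $Z$, points $b_i,v_i$ for $i=1,2$, and points $c_j,w_j$ for $j=0,1,2,3$. The additional relations are
$$b_i<c_j,\qquad b_i<z_{13},\qquad z_0<c_j,\qquad b_i<v_i>z_{2i},\qquad c_j>w_j<z_{2j+5},$$
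for all $i,j$. The poset $F$ has no three-element chain.

For each prime $p$, take a *crown* with points $x_k,y_k$ for $k\in\mathbb Z/3p\mathbb Z$, and impose
$$b_1,b_2<x_k,\qquad x_k<y_k,\qquad x_k<y_{k+1},\qquad y_k<c_3,\qquad y_k<c_{k\bmod3}.$$

For a finite set $T$ of primes, let $P_T$ consist of $F$, disjoint crowns for the primes in $T$, and new bounds $0,1$, with the order generated by these relations. Transitivity adds no relations within $F$ or between different crowns. So $P_S$ is a subposet of $P_T$ when $S\subseteq T$. A point of $F$ above a crown point is some $c_j$, and a point of $F$ below a crown point is some $b_i$.

**Lemma 6.1.** *Let $\varphi\colon P_S\to P_T$ preserve or reverse order, permute $\{0,1\}$, and satisfy $\varphi(F)\subseteq F$ and $\varphi(Z)\subseteq Z$. Suppose its image is not contained in $P_\emptyset$. Then $\varphi$ preserves order and fixes $P_\emptyset$ pointwise. Moreover $\emptyset\ne S\subseteq T$ and $\varphi(P_S)=P_S$.*

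*Proof.* Some crown point $q$ is sent to a crown point. We have $z_{13}>b_1<q<c_3>z_0$. The only point of $Z$ above any $b_i$ is $z_{13}$, and the only point of $Z$ below any $c_j$ is $z_0$.

*The map does not reverse order.* Suppose it does. Then $\varphi(c_3)$ is some $b_i$ and $\varphi(b_1)$ is some $c_j$. Hence $\varphi(z_0)=z_{13}$ and $\varphi(z_{13})=z_0$. Consecutive points of $Z$ have equal or consecutive images, so $\varphi(z_k)=z_{13-k}$ for all $k$.

Now $\varphi(w_0)\ge\varphi(z_5)=z_8$, so $\varphi(w_0)\in\{z_7,z_8,z_9\}$. Also $\varphi(c_0)\le z_{13}$, so $\varphi(c_0)\in\{z_{12},z_{13},b_1,b_2\}$. This contradicts $\varphi(c_0)\le\varphi(w_0)$.

*The map fixes $F$.* Since $\varphi$ preserves order, the same reasoning shows that it fixes $z_0$ and $z_{13}$, and hence all of $Z$. It follows that
$$\varphi(c_j)\in\{z_0,z_1,c_0,\dots,c_3\},\qquad \varphi(w_j)\in\{z_{2j+4},z_{2j+5},z_{2j+6},w_j\}.$$
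The inequality $\varphi(w_j)\le\varphi(c_j)$ forces $\varphi(w_j)=w_j$ and $\varphi(c_j)=c_j$. Similarly,
$$\varphi(b_i)\in\{z_{12},z_{13},b_1,b_2\},\qquad \varphi(v_i)\in\{z_{2i-1},z_{2i},z_{2i+1},v_i\},$$
and $\varphi(b_i)\le\varphi(v_i)$ forces $\varphi(b_i)=b_i$ and $\varphi(v_i)=v_i$.

*The map sends each crown onto itself.* The crown points are exactly the points that lie above both $b_i$ and below at least two of the $c_j$. So they are sent to crown points. The point $x_k$ lies below $c_{k\bmod3}$ and $c_{(k+1)\bmod3}$. Its image must therefore be a point $x_l$, in some crown, with $l\equiv k\pmod 3$.

The images of $x_k$ and $x_{k+1}$ are distinct and lie below the crown point $\varphi(y_{k+1})$. Comparing residues modulo 3 gives $\varphi(x_{k+1})=x_{l+1}$ and $\varphi(y_{k+1})=y_{l+1}$, in that same crown. Thus the crown of $p\in S$ winds around the crown of some $p'\in T$, and $3p'$ divides $3p$. Hence $p'=p$, and the crown is mapped onto itself. ∎

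### 6.2 The algebras

Let $L_T=\operatorname{Up}(P_T)$, and let $L'_T$ be the lattice of nonempty proper down-sets of $P_T$, ordered by inclusion. We define two families of algebras $A_T$. In both, the non-fixed fibres are $L_T$ and $L'_T$, with indices $i$ and $\neg i$, and negation between them is complementation.

**First family.** There are two fixed indices, $s=i\vee\neg i$ and $t>s$. Their fibres are disjoint copies of the Boolean algebras $2^F$ and $2^Z$. The transition maps are intersection with $F$ and with $Z$. The algebra $A_T$ satisfies (e2) and (e6), so it belongs to $\mathsf V(\mathbf B,\mathbf S_2,\mathbf S_3)$ by Theorem A.

**Second family.** Identify $\mathbf K$ with the chain $\{0,\frac12,1\}$, with $\neg a=1-a$. For a chain $e\subseteq P_T$ of one or two elements, put
$$\chi_e(u)=|e\cap u|/|e|.$$
This map is a lattice homomorphism into $\mathbf K$ on each of $L_T$ and $L'_T$, and it commutes with negation. Its restriction to $L_T$ determines $e$, since there $\chi_e(u)=1$ means $\min e\in u$, and $\chi_e(u)>0$ means $\max e\in u$. Let
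$$E=\{\{z\}:z\in Z\}\cup\{\{0,x\},\{x,1\}:x\in F\}.$$
There is one fixed fibre, $\mathbf K^E$, and the transition maps are $u\mapsto(\chi_e(u))_{e\in E}$. The algebra $A_T$ satisfies (e3) and (e4), so it belongs to $\mathsf V(\mathbf K,\mathbf S_3)$ by Theorem A.

In either family, for $S\subseteq T$ there is a surjective homomorphism $A_T\to A_S$. It is intersection with $P_S$ on the non-fixed fibres and the identity on the fixed fibres. Denote its kernel by $\theta_S$. For $S,S'\subseteq T$,
$$\theta_S\cap\theta_{S'}=\theta_{S\cup S'},\qquad\text{and}\qquad \theta_S\text{ is the equality relation if and only if }S=T.\tag{1}$$

**Lemma 6.2.** *In either family, let $h\colon A_T\to A_S$ be a homomorphism, where $S$ and $T$ are arbitrary. Then either $\ker h\supseteq\theta_\emptyset$, or $\emptyset\ne S\subseteq T$ and $\ker h=\theta_S$.*

*Proof.* Suppose first that $h$ maps $L_T$ into a fixed fibre. Then $h(u)=h(u\cdot\neg u)$ for all $u\in L_T\cup L'_T$. The element $u\cdot\neg u$ depends only on $u\cap P_\emptyset$, so $\ker h\supseteq\theta_\emptyset$.

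Otherwise $h$ maps $L_T$ into $L_S$ or into $L'_S$. By duality, $h(u)=\varphi^{-1}(u)$ on $L_T$, where $\varphi\colon P_S\to P_T$ preserves or reverses order and permutes $\{0,1\}$. Applying negation gives the same formula on $L'_T$. We check that $\varphi(F)\subseteq F$ and $\varphi(Z)\subseteq Z$.

In the first family, $h$ restricts to a Boolean endomorphism of $2^F$. This has the form $\psi^{-1}$ for some $\psi\colon F\to F$, and it sends $u\cap F$ to $\varphi^{-1}(u)\cap F$. For $x\in F$, the points $\psi(x)$ and $\varphi(x)$ therefore belong to the same members of $L_T$. So $\varphi(x)=\psi(x)\in F$. Likewise, $h$ followed by the transition map into $2^Z$ restricts to a Boolean endomorphism of $2^Z$ that sends $u\cap Z$ to $\varphi^{-1}(u)\cap Z$. The same argument gives $\varphi(Z)\subseteq Z$.

In the second family, $h$ restricts to an endomorphism of $\mathbf K^E$. Every homomorphism $\mathbf K^E\to\mathbf K$ is a projection or the constant $\frac12$. Indeed, $\mathbf K$ is simple, has no nontrivial automorphism, and lies in a congruence-distributive variety. Since $\chi_{\{0,1\}}$ is the constant $\frac12$, for each $e\in E$ the $e$-th coordinate of $h$ determines some $e'\in E\cup\{\{0,1\}\}$ with
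$$\chi_{e'}(u)=\chi_e(\varphi^{-1}(u))=\chi_{\varphi(e)}(u)\qquad(u\in L_T).$$
Hence $\varphi(e)=e'$. Taking $e=\{z\}$ gives $\varphi(Z)\subseteq Z$. For $x\in F$, both $\{0,\varphi(x)\}$ and $\{\varphi(x),1\}$ belong to $E\cup\{\{0,1\}\}$, and so $\varphi(x)\in F$.

If $\varphi(P_S)\subseteq P_\emptyset$, then $\ker h\supseteq\theta_\emptyset$. Otherwise Lemma 6.1 shows that $\emptyset\ne S\subseteq T$, that $\varphi(P_S)=P_S$, and that $\varphi$ preserves order and fixes $P_\emptyset$ pointwise.

In this last case $h$ is the identity on the fixed fibres. In the second family this holds because $e'=e$ for every $e$. In the first family $\psi=\mathrm{id}$, so $h$ is the identity on $2^F$. It cannot map $2^Z$ into $2^F$, since its restriction to $2^F$ would then factor through $2^Z$. So it maps $2^Z$ into $2^Z$, and it is the identity there because the transition map $2^F\to2^Z$ is onto.

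Thus $h$ keeps the fibres apart and is injective on the fixed ones. It identifies two members of a non-fixed fibre exactly when they agree on $P_S$. So $\ker h=\theta_S$. ∎

**Proposition 6.3.** *The varieties $\mathsf V(\mathbf B,\mathbf S_2,\mathbf S_3)$ and $\mathsf V(\mathbf K,\mathbf S_3)$ are Q-universal.*

*Proof.* For either family, put $D_T=A_T$ when $T\ne\emptyset$, and let $D_\emptyset$ be trivial. Then (P1) holds, and (P2) follows from (1).

For (P3), let $T\ne\emptyset$ and $A_T\in\mathsf Q(D_S)$. Then $S\ne\emptyset$, and the homomorphisms $A_T\to A_S$ separate points. Their kernels cannot all contain $\theta_\emptyset$. By Lemma 6.2 we get $S\subseteq T$, and all the kernels contain $\theta_S$. By (1), $S=T$.

For (P4), we may assume $T\ne\emptyset$. Let $\eta_k$ be the kernel of the projection $A_T\to C_k$. Since $C_k$ is finite, it embeds in a product of algebras $A_S$. So $\eta_k$ is the intersection of the kernels of a family of homomorphisms $A_T\to A_S$.

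Let $T_k$ be the union of the sets $S$ for which a member of this family satisfies the second alternative of Lemma 6.2. By (1), $\eta_k\supseteq\theta_{T_k}$, with equality if $T_k\ne\emptyset$. So $D_{T_k}$ is trivial or embeds in $C_k$. Finally, $\theta_{T_1\cup T_2}$ is contained in $\eta_1\cap\eta_2$, which is the equality relation. Hence $T_1\cup T_2=T$. ∎

## 7. Proof of Theorem B

Suppose that $\mathcal V$ contains neither $\{\mathbf K,\mathbf S_3\}$ nor $\{\mathbf B,\mathbf S_2,\mathbf S_3\}$. Theorem A leaves three possibilities.

- If $\mathbf B\notin\mathcal V$, then $\mathcal V\subseteq\mathsf V(\mathbf U_6)$.
- If $\mathbf S_3\notin\mathcal V$, then $\mathcal V$ equals $\mathsf V(\mathbf M,\mathbf S_2)$, or is contained in $\mathsf V(\mathbf M)$ or $\mathsf V(\mathbf K,\mathbf S_2)$.
- If $\mathbf B,\mathbf S_3\in\mathcal V$, then $\mathbf K,\mathbf S_2\notin\mathcal V$, and $\mathcal V=\mathsf V(\mathbf B,\mathbf S_3)$.

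So the three cases of Theorem B are exhaustive. The conclusion in case 1 follows from Pynko's theorem and Propositions 4.1, 4.2 and 5.5. Case 2 is Propositions 5.4 and 5.6. Case 3 follows from Proposition 6.3, since Q-universality passes to larger varieties. The three conclusions are mutually exclusive.

The five rows of the table in Step 4 of Section 3 contain $0,0,2,3,4$ varieties of case 3, nine in all. This leaves fifteen for case 1. The last assertion of the theorem is Proposition 4.1. ∎
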